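# Filter the noise: exact inference from the fewest simulated events in collider physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collider likelihoods depend on selection efficiencies that are known only through Monte Carlo (MC) simulation. Chang, Farmer, Fowlie and Kvellestad showed that an unbiased estimator of the Poisson likelihood nevertheless permits exact inference. Their estimator needs about as many MC events per point as the number of signal events produced at the collider, $n_\text{LHC}$. We construct an unbiased estimator that needs only $\mathcal O(n_\text{LHC}/\sqrt b)$ events when the observed count is compatible with a background $b$. It is bounded, its negative values are exponentially small in a tuning parameter, and it approaches the Cramér–Rao bound. For every positive observed count and every background, we determine up to absolute constants the smallest cost of an unbiased estimate of given variance. We also prove that non-negative estimators cannot achieve this saving, and that in the worst case approximate algorithms gain at most a further constant factor. All results are analytic.

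## I. Introduction

Searches at the Large Hadron Collider (LHC) count events in a signal region. The count predicted by a model must be simulated, and this simulation is usually the most expensive part of a fit. A finite simulation also makes the likelihood noisy. Treatments in the tradition of Barlow and Beeston [2] propagate that noise into the inference.

Chang, Farmer, Fowlie and Kvellestad [1] instead removed its effect. They constructed the uniformly minimum variance unbiased estimator (UMVUE) of the likelihood from a Poisson-distributed number of MC events, and used it in exact-approximate Markov Chain Monte Carlo (MCMC). In their examples it worked best with a mean number of events $n_\text{MC}\simeq n_\text{LHC}$, and it failed well below that. They asked whether other estimators, in particular non-negative ones, could do better.

Here we show that, for $o$ observed events and background $b$, the optimal cost is of order $t_*\,n_\text{LHC}$, where

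$$t_*=\frac{|o-b|+\sqrt o}{\max(o,b)}.\tag{1}$$

The search studied in ref. [1] has $o=5$ and $b=2.8$, so $t_*\simeq0.9$, consistent with their finding. In a search with a large background and no significant excess or deficit, however, $t_*\sim1/\sqrt b$. We attain this cost with a new estimator, which improves on the UMVUE by a factor that grows without limit.

### A. Exact-approximate MCMC

Metropolis–Hastings retains its stationary distribution when the likelihood is replaced by a non-negative unbiased estimate that is stored with the state [3, 4]. Non-negative estimators do not always exist [5]. A signed estimate can still be used: the chain runs on its absolute value, and averages are weighted by its sign [6, 7]. This is efficient only if the average sign is not small.

Several unbiased estimators are known. Exponentials can be estimated by Poisson products [8–10] or, for Gaussian noise, by a Bessel correction [11]. General smooth functions can be handled by randomly truncating a series [12], whether multilevel [13], Taylor [14] or from a Bernoulli factory [15]. These methods do not determine how the cost of a Poisson likelihood depends on $o$ and $b$. We borrow the Poisson product and random truncation from them. We apply the truncation to frequencies, for which a deterministic cutoff is known to give accurate but biased estimates [16].

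## II. Setting and estimators

We write $n\equiv n_\text{LHC}$. For selection efficiency $\epsilon$, the expected signal is $s=\epsilon n$ and the likelihood is

$$L(s)=\text{Po}(o\,|\,b+s).$$

We take $o\ge1$ and define

$$\Lambda=\max(o,b),\qquad \Delta=|o-b|+\sqrt o,$$

so that $t_*=\Delta/\Lambda$. The likelihood peaks at $\hat s=\Lambda-b$, where it equals $L_\text{max}=\text{Po}(o\,|\,\Lambda)$.

The simulator is a black box. Each MC event is selected independently with probability $\epsilon$, and we learn only whether it was selected. We denote the number of events simulated by $N$ and the number selected by $k$. Simulating with *exposure* $T$ means drawing $N\sim\text{Po}(Tn)$, so that $k\sim\text{Po}(Ts)$.

### A. The UMVUE

The estimator of ref. [1], which extends that of Glasser [17], uses a fixed exposure $T=1/f$:

$$\hat L_\text{U}=\sum_{i=0}^o\text{Po}(o-i\,|\,b)\binom ki f^i(1-f)^{k-i}.\tag{2}$$

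To see why it fails at small exposure, we decompose the likelihood into modes. For any $0<a<1$, Cauchy's formula gives

$$L(s)=\int e^{-s\zeta}\,\mu(d\zeta),\tag{3}$$

where

$$\zeta=1-(1-a)e^{i\theta},\qquad \mu(d\zeta)=\frac{e^{-b\zeta}}{(1-\zeta)^{o}}\,\frac{d\theta}{2\pi},\qquad|\theta|\le\pi.\tag{4}$$

Each mode $e^{-s\zeta}$ has the unbiased estimator $(1-\zeta/T)^k$, and extracting the coefficient of $(1-\zeta)^o$ shows that

$$\hat L_\text{U}=\int(1-\zeta/T)^k\,\mu(d\zeta).\tag{5}$$

At small $T$, the modes with large $|\zeta|$ grow exponentially with $k$. Since $\langle(-1)^k(1-f\zeta)^k\rangle=e^{-2s/f+s\zeta}$, we have for $b>0$

$$\langle|\hat L_\text{U}|\rangle\ge|\langle(-1)^k\hat L_\text{U}\rangle|=L(0)\,e^{(1-2/f)s}\,|1-s/b|^o.\tag{6}$$

For $f\ge3$ and $s\ge2b$, this is at least $L(0)e^{s/3}$. The chain is then drawn toward the most strongly excluded points. The same instability afflicts the Good–Toulmin estimator of unseen species, where it is cured by accepting a bias [18].

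### B. The filtered estimator

When $b$ is large, the dangerous modes carry very little weight. We therefore keep only the modes that the exposure can support, and randomize the exposure so that every mode is kept occasionally.

Let $L$ be any function of the form (3), where $\mu$ is a complex measure that is symmetric under complex conjugation. Suppose that there are positive constants $a$, $\tau$ and $A$ such that

$$\operatorname{Re}\zeta\ge a\ \text{ on the support of }\mu,\qquad\int e^{y(\zeta)}\,|\mu|(d\zeta)\le A,\qquad y(\zeta)\equiv\frac{|\zeta|^2}{a\tau}.\tag{7}$$

Choose a tuning parameter $h\ge1$. For each likelihood estimate:

1. Draw $Y=h+\xi$, where $\xi$ is exponential with unit mean.
2. Simulate with exposure $T=\tau Y$ and count the selected events, $k$.
3. Return the real number

$$\hat L_\text{F}=\int_{y(\zeta)\le Y}e^{(y(\zeta)-h)_+}\,(1-\zeta/T)^k\,\mu(d\zeta).\tag{8}$$

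Here $(x)_+=\max(x,0)$. For eq. (4), this is a one-dimensional integral over an arc that requires no further simulation, and we treat it as exactly computable. At fixed $T$ the estimator is biased, so it does not conflict with the optimality of the UMVUE at fixed exposure.

**Result 1.** *Under eq. (7), for every $s$ and every $h\ge1$,*

$$\langle\hat L_\text{F}\rangle=L(s),\qquad\langle N\rangle=\tau(h+1)\,n,\tag{9}$$

$$|\hat L_\text{F}|\le A,\qquad\langle\hat L_\text{F}^2\rangle\le A^2e^{-as},\tag{10}$$

$$\operatorname{Var}\hat L_\text{F}\le\frac{s\,L'(s)^2}{\tau h}+\frac{A^2}{e^2h^2}\le\frac{0.17A^2}{h}.\tag{11}$$

The proof is in Appendix A. In contrast with eq. (6), the noise now decays as the signal grows. It remains to choose the contour.

**Result 2.** *If $t_*\le1/4$, the Poisson likelihood satisfies eq. (7) with*

$$a=\begin{cases}1/\Delta&o\ge b\\ t_*&o<b\end{cases},\qquad\tau=6t_*,\qquad A=9L_\text{max}.\tag{12}$$

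*Moreover, every estimate satisfies $\hat L_\text{F}\ge-Ae^{-3h/16}$.*

The proof is in Appendix B. The constants depend only on $o$ and $b$, so no pilot run or prior bound on the signal is needed.

### C. Several regions, weights and background uncertainties

Suppose that each event contributes a weight vector $w\in[0,1]^M$ to $M$ signal regions, which may overlap. Let $s=n\langle w\rangle$ and $S=n\langle ww^{\mathsf T}\rangle$. In eqs. (3), (7) and (8), take $\zeta\in\mathbb C^M$ with $\operatorname{Re}\zeta_i\ge a_i>0$, and replace

$$s\zeta\to s\cdot\zeta,\qquad y\to\sum_i\frac{|\zeta_i|^2}{a_i\tau},\qquad(1-\zeta/T)^k\to\prod_{l=1}^N\Big(1-\frac{\zeta\cdot w^{(l)}}T\Big).\tag{13}$$

Result 1 then holds with $as\to a\cdot s$ and $sL'^2\to\nabla L^{\mathsf T}S\,\nabla L$. A product of likelihoods that each satisfy eq. (7) does so too, with $\tau=\max_i\tau_i$ and $A=\prod_iA_i$.

Background uncertainties in high-count searches are often described by a Gaussian likelihood $L(s)=\mathcal N(d-s)$, with fixed covariance $C$ and observed excess $d$. Appendix B shows that eq. (7) holds for any positive $a_i$, with

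$$\tau=4\sum_i\frac{(C^{-1})_{ii}}{a_i},\qquad A=\sqrt2\,\mathcal N(0)\exp\Big(\tfrac12a^{\mathsf T}Ca+d\cdot a+\sum_i\frac{a_i}\tau\Big).\tag{14}$$

For one region with total uncertainty $\gamma$ and $|d|\le\gamma$, taking $a=1/\gamma$ gives $\tau=4/\gamma$ and $A\le9L_\text{max}$. Thus the saving grows with the systematic uncertainty.

## III. Methods

### A. Negative estimates

Let $\pi$ be the prior for the model parameters $x$. We run Metropolis–Hastings on $|\hat L_\text{F}|$ and record the sign $\sigma$ at each step. A posterior mean of $\varphi(x)$ is estimated by $\sum\sigma\varphi/\sum\sigma$ [7]. The average sign in equilibrium is $Z/Z_\text{abs}$, where

$$Z=\int\pi L\,dx,\qquad Z_\text{abs}=\int\pi\,\langle|\hat L|\rangle\,dx.$$

### B. Performance metrics

We measure cost by $\langle N\rangle$. We measure noise in units of $L_\text{max}$, since posterior averages depend on absolute errors in the likelihood. For $0<\delta\le1$, let $N_\text{opt}(\delta)$ be the infimum of $\sup_\epsilon\langle N\rangle$ over all estimators that satisfy

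$$\langle\hat L\rangle=L,\qquad\operatorname{Var}\hat L\le\delta^2L_\text{max}^2\qquad\text{for all }\epsilon\in[0,1].$$

These estimators may be randomized and may use any stopping rule. Our lower bounds are evaluated at the signal

$$s_1=\begin{cases}\Delta&o\ge b\\ b/\Delta&o<b\end{cases},$$

which lies on the flank of the likelihood and is at most $2\Lambda$.

### C. Toy problems

We analyze two problems.

1. *Flat prior.* As in the first example of ref. [1], the parameter is the efficiency itself. We take a uniform prior on $[0,1]$, with $o=b\ge16$ and $n\ge2b+1$.
2. *Two points.* There are two equally probable parameter points. One has the known signal $\hat s$ and the other has an unknown signal $s$. We want the posterior probability of the second, $P(s)=L(s)/(L(s)+L_\text{max})$.

## IV. Results

Our main result identifies the optimal cost.

**Result 3.** *For all $o\ge1$, $b\ge0$, $n\ge2s_1$ and $0<\delta\le1$,*

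$$\frac1{106}\,\frac{t_*n}{\delta^2}\le N_\text{opt}(\delta)\le90\,\frac{t_*n}{\delta^2}.\tag{15}$$

*The upper bound is attained by the filtered estimator with $h=14/\delta^2$ if $t_*\le1/4$, and by the UMVUE with $f=\delta^2/8$ otherwise.*

The proof is in Appendix C. The constants in eq. (15) are far apart, but the leading term in the variance is sharp. Any unbiased estimator whose cost and variance are at most $\bar N$ and $\bar V$ in a neighborhood of $s\in(0,n)$ obeys

$$\bar N\bar V\ge(1-\epsilon)\,n\,s\,L'(s)^2.\tag{16}$$

This is a form of Wolfowitz's sequential Cramér–Rao bound [19], which we derive without regularity conditions. For $t_*\le1/4$, Results 1 and 2 give

$$\langle N\rangle\operatorname{Var}\hat L_\text{F}\le\Big(1+\frac1h\Big)n\,s\,L'(s)^2+\frac{132}h\,t_*n\,L_\text{max}^2.$$

Apart from the factor $1-\epsilon\simeq1$, the filtered estimator therefore reaches eq. (16) as $h$ grows. On the scale $t_*nL_\text{max}^2$, it does so uniformly in $o$, $b$ and $s$.

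For a sense of scale, consider the one-region Gaussian likelihood with $d=0$. Here $sL'^2\le0.41L_\text{max}^2/\gamma$ and $A^2=2e^{3/2}L_\text{max}^2$. With $h=4$, eq. (11) guarantees a standard deviation below $L_\text{max}/3$ at every signal, for a cost of $20n/\gamma$ events. For $\gamma=10^3$, this is $n/50$.

The negative values in Result 2 are exponentially small, and one might hope to remove them cheaply. This is impossible.

**Result 4.** *Let $n\ge32\Lambda$. If an estimator is non-negative and is unbiased at $s=\hat s$ and $s=16\Lambda$, then at $s=\hat s$*

$$\langle N\rangle\,\langle\hat L^2\rangle\ge0.24\,n\,L_\text{max}^2.\tag{17}$$

*In particular, $\operatorname{Var}\hat L\le L_\text{max}^2$ requires $\langle N\rangle\ge0.12\,n$, however small $t_*$ is.*

The proof is in Appendix D. Thus insisting on non-negativity costs a factor of order $\sqrt b$ when $o\simeq b$.

Lastly, we show that the saving carries over to inference.

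**Result 5.** *(a) Suppose that the proposal satisfies $q(x'|x)\ge\beta\pi(x')$ for some $\beta>0$, and that $0\le\varphi\le1$. After $m$ steps in equilibrium with the filtered estimator, the sign-weighted average, clipped to $[0,1]$, has mean squared error*

$$\text{MSE}\le\frac{8AZ_\text{abs}}{\beta Z^2m}\le\frac{8A^2}{\beta Z^2m}.\tag{18}$$

*(b) Let $n\ge2s_1$. Consider any algorithm for the two-point problem, biased or not, that has $\text{MSE}\le\eta^2$ for all $s$. For sufficiently small $\eta$, its worst-case expected cost is at least $10^{-5}\,t_*n/\eta^2$.*

The proof is in Appendix E. The condition on the proposal can be arranged by mixing in draws from the prior. In the two-point problem, $Z\ge L_\text{max}/2$. For $t_*\le1/4$, taking $\beta=h=1$ then gives a total cost of $\mathcal O(t_*n/\eta^2)$, which matches part (b). Approximate methods can therefore gain at most a constant factor in the worst case.

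The flat-prior problem shows the effect on the sign. For the UMVUE with $n_\text{MC}\le n/3$, we integrate eq. (6) over $n-1\le s\le n$ and use $Z\le L_\text{max}=L(0)$ to find

$$Z/Z_\text{abs}\le n\,e^{-(n-1)/3}.$$

For the filtered estimator, we use $L(s)\ge L_\text{max}e^{-s^2/2b}$, which gives $Z\ge e^{-1/2}\sqrt b\,L_\text{max}/n$. Equation (10) gives $\langle|\hat L_\text{F}|\rangle\le Ae^{-as/2}$ with $a=1/\sqrt b$, and so $Z_\text{abs}\le18\sqrt b\,L_\text{max}/n$. Hence

$$Z/Z_\text{abs}\ge1/30$$

for every $h\ge1$, $b$ and $n$, at a cost of $6(h+1)n/\sqrt b$ events per point. Taking the geometric mean of this envelope and the bound in Result 2, the mean negative part is at most $Ae^{-3h/32}e^{-as/4}$. The average sign thus tends to one exponentially in $h$, uniformly in $b$ and $n$.

## V. Discussion and conclusions

Exact inference does not require simulating the full luminosity of the experiment. A fraction of order $t_*$ is necessary and sufficient. The estimator of ref. [1] has the optimal order of cost when $t_*$ is of order one, as in their examples. In searches with large backgrounds, the filtered estimator is cheaper by a factor of order $\sqrt b$, and no non-negative estimator can compete with it.

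We have performed no numerical experiments, and we have not tuned the constants. With eq. (12), the mean cost falls below $n$ only for $t_*<1/12$, that is, for $b>144$ when $o=b$. Our lower bounds treat the generator as a black box, so they do not constrain methods that reweight events or bias their generation.

Some questions remain. For several regions, our value of $A$ grows exponentially with $M$, and we do not know the optimal dependence on $M$. Equation (13) also excludes the negative event weights produced by next-to-leading-order generators.

## Appendix A: Proof that the filtered estimator is unbiased and bounded

We prove Result 1 in the general form of eq. (13). The single-region case has $w\in\{0,1\}$ and $S=s$. Define

$$u=a\cdot s,\qquad\omega(\zeta)=e^{(y-h)_+}\mathbf 1_{y\le Y},\qquad X_\zeta=\prod_l\big(1-\zeta\cdot w^{(l)}/T\big),$$

so that $\hat L_\text{F}=\int\omega X_\zeta\,\mu(d\zeta)$.

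**Bounds.** Since $0\le w_i\le1$, the Cauchy–Schwarz inequality gives

$$|\zeta\cdot w|^2\le(a\cdot w)\sum_i\frac{|\zeta_i|^2w_i}{a_i}\le(a\cdot w)\,\tau y.\tag{A1}$$

For $y\le Y$ we have $\tau y\le T$, and hence

$$|1-\zeta\cdot w/T|^2\le1-2a\cdot w/T+a\cdot w/T=1-a\cdot w/T.$$

Also $\int\omega\,|\mu|\le A$. Thus either no mode is kept and $\hat L_\text{F}=0$, or

$$\hat L_\text{F}^2\le A^2\prod_l\big(1-a\cdot w^{(l)}/T\big)\le A^2.\tag{A2}$$

Given $T$, any bounded function $g$ satisfies

$$\Big\langle\prod_lg(w^{(l)})\Big\rangle=\exp\big[Tn(\langle g\rangle-1)\big].\tag{A3}$$

The product in eq. (A2) therefore has mean $e^{-u}$, which proves eq. (10).

**Unbiasedness and cost.** By eq. (A3), $\langle X_\zeta\,|\,Y\rangle=e^{-s\cdot\zeta}$. Since $\Pr(Y\ge y)=e^{-(y-h)_+}$, we have $\langle\omega\rangle=1$. Fubini's theorem applies because $\int\omega|X_\zeta|\,|\mu|\le A$, so $\langle\hat L_\text{F}\rangle=L$. Lastly, $\langle N\rangle=n\langle T\rangle=\tau(h+1)n$.

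**Variance.** By eq. (A3),

$$\langle X_\zeta\bar X_{\zeta'}\,|\,Y\rangle=\exp\big(-s\cdot\zeta-s\cdot\bar\zeta'+\zeta^{\mathsf T}S\bar\zeta'/T\big).$$

Write $S=R^{\mathsf T}R$ with $R$ real. Expanding in the last term, which is bounded on the modes that are kept, gives

$$\langle\hat L_\text{F}^2\,|\,Y\rangle=\sum_{j\ge0}\frac{\|G_j\|^2}{j!\,T^j},\qquad G_j=\int\omega\,e^{-s\cdot\zeta}(R\zeta)^{\otimes j}\,\mu(d\zeta).\tag{A4}$$

Here $\langle G_0\rangle=L$ and $\langle G_1\rangle=-R\nabla L$. We use three facts:

- $|e^{-s\cdot\zeta}|\le e^{-u}$;
- $\|R\zeta\|^2=n\langle|\zeta\cdot w|^2\rangle\le u\tau y$, by eq. (A1);
- the standard deviation of $\omega$ vanishes for $y\le h$, and is at most $e^{(y-h)/2}$ for $y>h$.

For $j=0$, Minkowski's inequality gives

$$\sqrt{\operatorname{Var}G_0}\le e^{-u}\int_{y>h}e^{(y-h)/2}\,|\mu|\le Ae^{-u-h}.$$

For $j=1$, note that $y\le he^{y-h}$ when $y>h\ge1$. The same argument bounds the root mean square of $\|G_1-\langle G_1\rangle\|$ by $\sqrt{u\tau h}\,Ae^{-u-h}$. Since $T\ge\tau h$,

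$$\Big\langle\frac{\|G_1\|^2}T\Big\rangle\le\frac{\nabla L^{\mathsf T}S\nabla L}{\tau h}+A^2u\,e^{-2u-2h}.$$

For $j\ge2$, put $z=\|R\zeta\|^2/T\le uy/Y\le u$. Minkowski's inequality and $e^z-1-z\le z^2e^z/2$ give

$$\Big(\sum_{j\ge2}\frac{\|G_j\|^2}{j!\,T^j}\Big)^{1/2}\le e^{-u}\int\omega\sqrt{e^z-1-z}\;|\mu|\le\frac{u\,e^{-u/2}}{\sqrt2}\int\omega\,\frac yY\,|\mu|.$$

For $y\le h$, we have $\omega y/Y\le y/h\le e^y/(eh)$. For $y>h$, we have $\omega y/Y\le e^{y-h}\le e^y/(eh)$, because $e^{-h}\le1/(eh)$. The last integral is thus at most $A/(eh)$.

Adding the three contributions,

$$\operatorname{Var}\hat L_\text{F}\le\frac{\nabla L^{\mathsf T}S\nabla L}{\tau h}+\frac{A^2}{e^2h^2}\Big(1+u+\frac{u^2}2\Big)e^{-u},$$

which gives the first bound in eq. (11). For the second, we apply $xe^{-2x}\le1/(2e)$ to both $y$ and $u$:

$$\|R\nabla L\|^2\le u\tau e^{-2u}\Big(\int\sqrt y\,|\mu|\Big)^2\le\frac{\tau A^2}{4e^2}.$$

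Hence $\operatorname{Var}\hat L_\text{F}\le5A^2/(4e^2h)\le0.17A^2/h$. ∎

## Appendix B: Proof of the contour bounds

**Poisson likelihood.** Let $t_*\le1/4$. Then $\min(o,b)\ge\Lambda-\Delta\ge3\Lambda/4$. Also $4\Delta\le\Lambda\le o+\Delta-\sqrt o$ and $\Delta\ge\sqrt o$, which imply $o\ge16$.

Put $r=1-a$ and $c=1-\cos\theta$. On the contour,

$$\operatorname{Re}\zeta=a+rc,\qquad|\zeta|^2=a^2+2rc.$$

We have $a\tau b=6b/o$ if $o\ge b$, and $a\tau b=6\Delta^2/b\ge6o/b$ if $o<b$. In both cases $a\tau b\ge4$, so $y\le a/\tau+brc/2$. Using $c\ge2\theta^2/\pi^2$,

$$\int e^y|\mu|\le B\int_{-\pi}^\pi e^{-brc/2}\,\frac{d\theta}{2\pi}\le B\sqrt{\frac\pi{4br}},\qquad B\equiv e^{a/\tau-ba}\,r^{-o}.$$

We bound $B$ with $-\ln(1-x)\le x+2x^2/3$, valid for $0\le x\le1/4$.

- If $o\ge b$, put $p=(o-b)/\Delta\in[0,1]$. Then $oa^2=(1-p)^2$ and $a/\tau=(1-p)^2/6$, so $\ln B\le p+\frac56(1-p)^2\le1$. Here $L_\text{max}=\text{Po}(o|o)$ and $br\ge9o/16$.
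- If $o<b$, then $a/\tau=1/6$ and $br=o-\sqrt o\ge3o/4$. Thus

$$B=\frac{L_\text{max}}{\text{Po}(o|o)}\,e^{1/6-\sqrt o}\,(1-o^{-1/2})^{-o}\le e^{5/6}\frac{L_\text{max}}{\text{Po}(o|o)}.$$

In both cases, $B\le eL_\text{max}/\text{Po}(o|o)$ and $br\ge9o/16$. Stirling's bound $\text{Po}(o|o)\ge e^{-1/(12o)}/\sqrt{2\pi o}$ then gives

$$\int e^y|\mu|\le\frac{2\sqrt2\,\pi}3\,e^{1+1/192}L_\text{max}<9L_\text{max}.$$

**Negative values.** If $ka/T\ge3Y/8$, eq. (A2) gives $|\hat L_\text{F}|\le Ae^{-ka/2T}\le Ae^{-3h/16}$.

Suppose instead that $ka/T<3Y/8$. Every mode then satisfies

$$|1-\zeta/T|^k\le e^{k|\zeta|^2/2T^2}\le e^{3y/16}.$$

We compare eq. (8) with eq. (5) at the same $k$ and $T$. The integrands agree for $y\le h$. They differ by at most $e^{y-h}$ for $h<y\le Y$, and by at most $e^{3y/16}\le e^{y-13h/16}$ for $y>Y$. Hence

$$|\hat L_\text{F}-\hat L_\text{U}|\le Ae^{-13h/16},$$

and it suffices to show that $\hat L_\text{U}\ge0$. For $T\ge1$, this is clear from eq. (2).

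For $T<1$, put $\alpha=b(1-T)$. By eq. (5),

$$\sum_k\hat L_\text{U}(k)\frac{z^k}{k!}=e^zL(fz)=L(0)\,e^{-\alpha fz/b}\,(1+fz/b)^o.$$

Thus $\hat L_\text{U}(k)=L(0)(f/b)^kp_k(o)$, where the monic Charlier polynomials $p_k(x)$ have exponential generating function $e^{-\alpha z}(1+z)^x$. They obey [20]

$$p_{j+1}=(x-j-\alpha)p_j-j\alpha\,p_{j-1}.$$

The zeros of $p_k$ are therefore the eigenvalues of a symmetric tridiagonal matrix with diagonal entries $j+\alpha$ and off-diagonal entries $\sqrt{j\alpha}$, where $j<k$. By Gershgorin's theorem, none exceeds $(\sqrt k+\sqrt\alpha)^2$.

Now $\tau/a\le8\Delta^2/\Lambda$ in both cases of eq. (12), so $k<3Y^2\Delta^2/\Lambda$. On the other hand,

$$o-\alpha=o-b+bT\ge-\Delta+4.5\,Y\Delta\ge3.5\,Y\Delta.$$

It follows that $\sqrt o-\sqrt\alpha\ge1.75\,Y\Delta/\sqrt\Lambda>\sqrt k$. Hence $o$ lies above every zero, and $p_k(o)>0$. This completes the proof of Result 2. ∎

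**Gaussian likelihood.** Fourier inversion along $\zeta=a+iv$ gives eq. (3) with

$$\mu(d\zeta)=\exp\big(\tfrac12\zeta^{\mathsf T}C\zeta+d\cdot\zeta\big)\,\frac{d^Mv}{(2\pi)^M}.$$

Its modulus is $\mathcal N(0)\exp(\frac12a^{\mathsf T}Ca+d\cdot a)$ times a centered normal law for $v$ with covariance $C^{-1}$. We have $y=\sum_ia_i/\tau+v^{\mathsf T}Dv$, where $D=\operatorname{diag}(1/a_i\tau)$. The choice of $\tau$ in eq. (14) makes $\operatorname{tr}DC^{-1}=1/4$, so

$$\langle e^{v^{\mathsf T}Dv}\rangle=\det(1-2DC^{-1})^{-1/2}\le(1-2\operatorname{tr}DC^{-1})^{-1/2}=\sqrt2.$$

This proves eq. (14). ∎

## Appendix C: Proof that the cost is optimal

**Upper bound.** If $t_*\le1/4$, eqs. (11) and (12) give $\operatorname{Var}\hat L_\text{F}\le14L_\text{max}^2/h$. With $h=14/\delta^2$, the cost is $6(h+1)t_*n\le90\,t_*n/\delta^2$.

If $t_*>1/4$, we use the UMVUE. The expansion (A4) with $\omega=1$ and $T=1/f$ gives

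$$\operatorname{Var}\hat L_\text{U}=\sum_{j\ge1}\frac{(fs)^j}{j!}\,L^{(j)}(s)^2,$$

so the variance divided by $f$ is non-decreasing in $f$. We claim that $0\le\hat L_\text{U}\le4L_\text{max}$ at $f=1/2$.

For $o\le b$, every Poisson factor in eq. (2) is at most $L_\text{max}$, and the claim follows. For $o>b$, we split the sum.

- When $i\ge o/2$, the binomial factor is largest at $k=2i$, where it is at most $1/\sqrt{\pi i}\le\sqrt{2/\pi o}$.
- When $i<o/2$, the Poisson factor is at most $1/\sqrt{2\pi(o-i)}\le1/\sqrt{\pi o}$.

The remaining factors in each part sum to at most one. Thus $\hat L_\text{U}\le(1+\sqrt2)/\sqrt{\pi o}\le4L_\text{max}$, by Stirling's bound.

The variance at $f=1/2$ is therefore at most $4L_\text{max}^2$, and for $f\le1/2$ it is at most $8fL_\text{max}^2$. Taking $f=\delta^2/8$ costs $8n/\delta^2<32\,t_*n/\delta^2$.

**Information bound.** For any algorithm, a completed run has density

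$$p_\epsilon=\epsilon^k(1-\epsilon)^{N-k}\tag{C1}$$

with respect to a measure that does not depend on $\epsilon$. That measure accounts for the internal randomness and the stopping rule. Given $\epsilon,\epsilon'\in(0,1)$, put

$$\rho=\sqrt{\epsilon\epsilon'}+\sqrt{(1-\epsilon)(1-\epsilon')},\qquad\tilde\epsilon=\sqrt{\epsilon\epsilon'}/\rho.$$

Then $\tilde\epsilon$ lies between $\epsilon$ and $\epsilon'$, and $\sqrt{p_\epsilon p_{\epsilon'}}=\rho^Np_{\tilde\epsilon}$. The squared Hellinger distance is thus

$$H^2\equiv\int(\sqrt{p_\epsilon}-\sqrt{p_{\epsilon'}})^2=2\langle1-\rho^N\rangle_{\tilde\epsilon}\le2(1-\rho)\bar N,\tag{C2}$$

where $2(1-\rho)\sim(\epsilon'-\epsilon)^2/[4\epsilon(1-\epsilon)]$ as $\epsilon'\to\epsilon$. For any output $F$ and constant $c$, the Cauchy–Schwarz inequality gives

$$|\langle F\rangle_{\epsilon'}-\langle F\rangle_\epsilon|\le H\Big(\langle(F-c)^2\rangle_\epsilon^{1/2}+\langle(F-c)^2\rangle_{\epsilon'}^{1/2}\Big).\tag{C3}$$

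Take $F=\hat L$ and $c=L(s)$, divide by $|\epsilon'-\epsilon|$, and let $\epsilon'\to\epsilon$. We obtain $n^2L'^2\le\bar N\bar V/[\epsilon(1-\epsilon)]$, which is eq. (16).

**Lower bound.** We show that

$$s_1L'(s_1)^2\ge t_*L_\text{max}^2/53.\tag{C4}$$

We use $L'/L=o/(b+s)-1$ and $\ln(1+x)\ge x-x^2/2$.

If $o\ge b$, then $b+s_1=o+\sqrt o$. Hence $|L'/L|\ge1/(2\sqrt o)$ and $L\ge e^{-1/2}L_\text{max}$, so $s_1L'^2\ge t_*L_\text{max}^2/(4e)$.

If $o<b$, put $g=b-o$ and $p=g/\Delta$. Then $s_1\le b$ and

$$g+s_1\ge\frac{g^2+g\sqrt o+o}\Delta\ge\frac{3\Delta}4,$$

so $|L'/L|\ge3\Delta/(8b)$. Also $\ln(L/L_\text{max})\ge-p-(1-p)^2/2\ge-1$. Thus $s_1L'^2\ge9t_*L_\text{max}^2/(64e^2)$.

Both cases imply eq. (C4). Inserting it into eq. (16), with $\epsilon=s_1/n\le1/2$ and $\bar V=\delta^2L_\text{max}^2$, completes the proof of Result 3. ∎

## Appendix D: No cheap non-negative estimator

Let $s'=16\Lambda$, so that $\hat s/n<\epsilon'\equiv s'/n\le1/2$. Consider any run that is possible at $\hat s$ and has $N\le n/4$. By eq. (C1), its density at $s'$ is at least its density at $\hat s$ times

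$$(1-\epsilon')^{n/4}\ge4^{-\epsilon'n/4}=2^{-8\Lambda}.$$

Since $\hat L\ge0$, discarding all other runs can only lower the mean at $s'$. Hence

$$\langle\hat L\,\mathbf 1_{N\le n/4}\rangle_{\hat s}\le2^{8\Lambda}L(s').$$

Put $z=(b+s')/\Lambda\ge16$. As $o\le\Lambda$,

$$L(s')/L_\text{max}\le e^{-\Lambda(z-1-\ln z)}\le e^{-12\Lambda}.$$

The short runs therefore contribute at most $e^{-6}L_\text{max}$ to the mean at $\hat s$. The Cauchy–Schwarz and Markov inequalities then give, at $\hat s$,

$$(1-e^{-6})^2L_\text{max}^2\le\langle\hat L^2\rangle\Pr(N>n/4)\le\frac{4\langle N\rangle\langle\hat L^2\rangle}n.$$

This proves Result 4. ∎

## Appendix E: Proof of the bounds on posterior error

**Part (a).** We follow the usual argument for independence samplers with bounded weights [21]. Let $Q_x$ be the law of the auxiliary variables at $x$, and let $W=|\hat L_\text{F}|\le A$. The chain is reversible with respect to $\pi Q_xW/Z_\text{abs}$. Its probability flux between two distinct states is

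$$\frac{Q_xQ_{x'}}{Z_\text{abs}}\min\{\pi(x)q(x'|x)W,\ \pi(x')q(x|x')W'\}\ge\frac{\beta Z_\text{abs}}A\cdot\frac{\pi(x)Q_xW}{Z_\text{abs}}\cdot\frac{\pi(x')Q_{x'}W'}{Z_\text{abs}},$$

because $\min(W,W')\ge WW'/A$. The Dirichlet form is thus at least $\kappa=\beta Z_\text{abs}/A$ times the variance, so the spectral gap is at least $\kappa$. By the spectral theorem, an $m$-step average of a function bounded by one has variance at most $2/(\kappa m)$.

Let $\bar\varphi$ be the true posterior mean. Let $U$ and $V$ be the chain averages of $\sigma(\varphi-\bar\varphi)$ and $\sigma$. Unbiasedness gives $\langle U\rangle=0$ and $\langle V\rangle=Z/Z_\text{abs}$. The error $\mathcal E$ of the clipped ratio satisfies $|\mathcal E|\le1$ and $|\mathcal EV|\le|U|$. Therefore

$$|\mathcal E|\,\langle V\rangle\le|U|+|V-\langle V\rangle|.$$

Taking mean squares gives $\text{MSE}\le8(Z_\text{abs}/Z)^2/(\kappa m)$, which is eq. (18).

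An exact equilibrium state can be obtained by drawing from the prior and accepting with probability $W/A$. This takes at most $A/Z$ trials on average.

**Part (b).** Events simulated at the known point carry no information about $s$, so eq. (C1) applies to those at the unknown point. Let $\epsilon=s_1/n$. For small $\eta$, choose a nearby $\epsilon'$ at which $P$ differs by $4\eta$.

The mean outputs at $\epsilon$ and $\epsilon'$ differ by at least $2\eta$. With $c$ the midpoint of the two values of $P$, each root mean square in eq. (C3) is at most $3\eta$. Hence $H\ge1/3$.

Since $|\epsilon'-\epsilon|\sim4\eta/(n|P'(s_1)|)$, eq. (C2) gives

$$\bar N\eta^2\ge(1-o(1))\,\frac{(1-\epsilon)\,n\,s_1P'(s_1)^2}{36}\qquad\text{as }\eta\to0.$$

Finally, $|P'|\ge|L'|/(4L_\text{max})$ and $\epsilon\le1/2$. By eq. (C4), the last fraction is at least $t_*n/61056$, which exceeds $10^{-5}\,t_*n$. ∎
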